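\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pinf}{\mathcal{P}^{\infty}}
\newcommand{\Preg}{\mathcal{P}^{\mathrm{reg}}}
\newcommand{\Pfin}{\mathcal{P}^{\mathrm{fin}}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\leaves}{\operatorname{leaves}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\fin}{\operatorname{fin}}
\newcommand{\cons}{\operatorname{cons}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\title{On the Theory of Structural Subtyping of Recursive Types}
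\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that structural subtyping of recursive types has a decidable
first-order theory, for every finite set of primitive types and
constructors of any arity and variance. This answers a question of
Kuncak and Rinard. Regular trees and arbitrary infinite trees have the
same theory. The running time of our procedure is a tower of
exponentials of linear height, which is optimal up to a constant factor
in the height.

The proof restricts every quantifier to finitely many regular shapes
and then applies Rabin's theorem. The restriction does not depend on
the structure of primitive types. It therefore also extends the
Kuncak--Rinard theorem on non-recursive types to arbitrary variance, as
they conjectured.

We also find the exact range of the result. In the logic with
cardinality constraints, and with a constructor of arity at least two,
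the theory of recursive types is decidable if and only if there are
finitely many primitive types. With subtyping alone, the same criterion
holds for every directed poset that omits some finite Boolean lattice.
\end{abstract}

\tableofcontents

\section{Introduction}

Under structural subtyping, two types are comparable only if they have
the same shape, and they are then compared leaf by leaf. Many questions
about subtyping constraints, including satisfiability, entailment, and
equivalence of constrained types, are first-order statements about this
order.

Su, Aiken, Niehren, Priesnitz and Treinen \cite{Su} showed that the
first-order theory of non-structural subtyping is undecidable. They
proved decidability, for both simple and recursive types, when no
constructor has more than one argument. Kuncak and Rinard
\cite{KR,KRlics} proved that structural subtyping of
\emph{non-recursive} types is decidable for constructors of any arity.
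More generally, they showed that the \emph{term-power} of a decidable
structure is decidable. They left recursive types open, and observed
that their theory is at least as hard as the monadic second-order logic
(MSOL) of the infinite binary tree \cite[Sections 7 and 8]{KR}.

This paper settles the problem for recursive types \cite{AC}. Our
contributions are as follows.
\begin{itemize}
\item Over any structure of primitive types, every sentence is
  effectively equivalent to one in which each quantifier ranges over
  the trees of one given regular shape (Section~\ref{sec:elim}).
\item For finitely many primitive types, the first-order theory of
  recursive types is decidable, even with cardinality constraints and a
  finiteness predicate. The regular trees form an elementary
  substructure of the structure of all trees
  (Section~\ref{sec:finite}).
\item Sentences of length $\ell$ about subtyping can be decided in time
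  bounded by a tower of height $O(\ell)$, matching the known lower
  bound (Section~\ref{sec:finite}).
\item For non-recursive types over any decidable structure, the theory
  is decidable when each relation has its own variance. This was
  conjectured in \cite[Section 6.5]{KR} (Section~\ref{sec:decinf}).
\item In the logic with cardinality constraints, we characterize the
  signatures and structures for which the theory of recursive types is
  decidable (Section~\ref{sec:card}).
\item The term-power theorem of \cite{KR} fails for recursive types
  even with subtyping alone. It fails, for example, when the primitive
  types form an infinite chain or an infinite flat lattice
  (Section~\ref{sec:pure}).
\end{itemize}

For recursive types and constructors of arbitrary arity, earlier
results concern fragments of the theory. They include entailment over
lattices \cite{HR}, satisfiability over posets \cite{NPS}, and
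quantification over constant shapes, for which an argument is sketched
in \cite[Section 7.4]{KR}. Without subtyping, the theory of infinite
trees was shown decidable by Maher \cite{Maher}. Extensions with a
finiteness predicate appear in \cite{DDF,ZO}.

Several of our ingredients are borrowed. Shapes, the view of the trees
of one shape as a direct product, and the reversal of paths that makes
constructors definable in MSOL all come from \cite{KR}. Our treatment
of products follows Mostowski \cite{Mos} and Feferman and Vaught
\cite{FV}. Deciding a theory by bounding its quantifiers is the method
of Ferrante and Rackoff \cite{FR}. Lemma~\ref{lem:move} is a counting
form of Colmerauer's independence of disequations \cite{Col}. The new
point is that the trees over a finite, possibly cyclic, graph of shapes
form a direct product whose factors depend on the graph alone. This
lets us eliminate the choice of shapes while leaving the choice of leaf
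labels to Rabin's theorem.

\section{Preliminaries}

Let $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. A quantity is
\emph{elementary} in $x\ge2$ if it is at most $\exp_c(x)$ for an
absolute constant $c$.

\subsection{Trees and Shapes}

Let $\Sigma$ be a finite nonempty set of constructors, each of arity at
least one. A \emph{tree over} a set $C$ is a finite or infinite term
whose inner nodes carry constructors and whose leaves carry elements of
$C$. Let $\Delta$ be the set of pairs $(f,i)$ where $f\in\Sigma$ and $i$
is an argument position of $f$. We name a node by the word in
$\Delta^*$ that describes the path to it from the root. The \emph{size}
of a tree is the number of its distinct subtrees. A tree is
\emph{regular} if its size is finite. Algorithms represent regular
trees by finite graphs.

A \emph{shape} is a tree over $\{\bullet\}$. We treat $\bullet$ as a
constructor of arity zero. The shape $\sh(t)$ of a tree $t$ is obtained
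by relabelling all leaves with $\bullet$. We write
$\leaves(s)\subseteq\Delta^*$ for the set of leaves of $s$, and $t[l]$
for the label of the leaf $l$ in $t$. Thus a tree of shape $s$ is a
function from $\leaves(s)$ to $C$. An infinite shape may have no
leaves.

Consider a finite system of equations $z_i=e_i$, where each $e_i$ is a
possibly infinite tree that may have the unknowns at its leaves but is
not itself an unknown. Such a system has exactly one solution, because
it defines a contraction in the usual metric on trees \cite{Cou}.

\subsection{Recursive Term-Powers}

A \emph{variance} is a homomorphism $\mu$ from $\Delta^*$ onto a finite
monoid $M$. Let $L$ be a finite set of relation symbols that includes
equality. A \emph{base structure} $\C$ consists of a nonempty set $C$
and a relation $r_m$ on $C$ for every $r\in L$ and $m\in M$. Each
relation $=_m$ is equality. The theory of $\C$ is its first-order
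theory in the symbols $r_m$.

\begin{definition}
The structure $\Pinf(\C)$ consists of all trees over $C$. Its
\emph{basic language} has the constructors, a predicate $\fin$ that
holds of the finite trees, and the symbols of $L$. The atom
$r(t_1,\dots,t_p)$ holds iff the $t_i$ have a common shape $s$ and
\[
  (t_1[l],\dots,t_p[l])\in r_{\mu(l)}\qquad\text{for all }l\in\leaves(s).
\]
The substructures of regular trees and of finite trees are $\Preg(\C)$
and $\Pfin(\C)$.
\end{definition}

\begin{example}
For ordinary structural subtyping, $(C,\le)$ is a poset and $\mu(f,i)$
is $1$ or $-1$ according as the argument is covariant or contravariant.
The relation $\le_1$ is $\le$, and $\le_{-1}$ is $\ge$. Invariant
arguments are obtained by adding $0$ to $M$ and letting $\le_0$ be
equality. In \cite[Section 6.5]{KR}, each $(f,i)$ permutes the arguments
of each relation. This is the case in which $M$ is a subgroup of a
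product of symmetric groups. The structure $\Pfin(\C)$ is the
term-power of \cite{KR}.
\end{example}

The \emph{extended language} adds the \emph{cardinality constraints}
$|\alpha(x_1,\dots,x_p)|\ge k$ of \cite[Section 5.1]{KR}, where $p\ge1$
and $\alpha$ is a first-order $L$-formula. The constraint holds if the
$x_i$ have a common shape and at least $k$ leaves $l$ satisfy
$\alpha(x_1[l],\dots,x_p[l])$, with each $r$ read as $r_{\mu(l)}$.

\begin{lemma}\label{lem:ext}
Every extended formula over $\C$ translates effectively into an
equivalent basic formula over a base structure $\C'$ with domain
$C\sqcup\{0,1\}$. The same translation works for all, regular, and
finite trees. If $\C$ has a decidable theory, then so does $\C'$,
uniformly in the formula.
\end{lemma}
\begin{proof}
Add a unary relation for $C$ and the relation
${\sqsubseteq}=\{(0,0),(0,1),(1,1)\}$, both independent of $m$. For each
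$\alpha$ in the formula add a relation $r^\alpha$, where $r^\alpha_m$
relates $\bar c\in C^p$ to $1$ if $\alpha(\bar c)$ holds at variance $m$,
and to $0$ otherwise. Restrict the original quantifiers to trees over
$C$. Replace $|\alpha(\bar x)|\ge k$ by the statement that some $y$ with
$r^\alpha(\bar x,y)$ is the top of a strict $\sqsubseteq$-chain of $k+1$
trees. The structure $\C'$ is definable in $\C$ with two new points
added, which gives the last claim.
\end{proof}

The same coding covers the extra sorts of \cite[Section 6.2]{KR}. Sets
of leaves are trees over $\{0,1\}$, shapes are trees over $\{0\}$, and
inner quantifiers are suprema and infima for $\sqsubseteq$.

\section{Some Tools from Logic and Automata}

This section recalls Rabin's theorem and proves two counting lemmas
for use in Section~\ref{sec:elim}.

\subsection{Rabin's Theorem}

The \emph{block depth} of a formula is the largest number of nested
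blocks of like quantifiers in it.

\begin{fact}[Rabin \cite{Rab69,Rab72}]\label{fact:rabin}
Let $\psi(\bar X)$ be an MSOL formula over $\Delta^*$ with the successor
functions $w\mapsto w\delta$, $\delta\in\Delta$. Suppose that $\psi$ has
length at most $\ell$, where $\ell\ge|\Delta|$, and block depth at most
$d\ge1$. Then satisfiability of $\psi$ is decidable in time
$\exp_{O(d)}(\ell)$. If $\psi$ is satisfiable, it has a solution that,
viewed as a labelling of $\Delta^*$, has at most $\exp_{O(d)}(\ell)$
distinct subtrees. In particular, the sets in this solution are regular
languages.
\end{fact}

The bounds come from the standard proof \cite{Tho}. Each Boolean
combination and each quantifier block costs a bounded number of
exponentials, and a nonempty parity tree automaton accepts a tree with
no more distinct subtrees than the automaton has states. By reversing
words, the time bound and the existence of solutions in regular
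languages also hold for the \emph{left} successors $w\mapsto\delta w$.
Regular languages are definable in both structures.

\subsection{Counting up to a Threshold}

For cardinals $\kappa,\lambda$ and an integer $T\ge1$, write
$\kappa\approx_T\lambda$ if $\kappa=\lambda$ or both are at least $T$.
This relation is preserved by finite sums.

\begin{lemma}\label{lem:split}
Let $|X|\approx_{aT}|Y|$, and let $X$ be partitioned into possibly
empty sets $X_1,\dots,X_a$. Then $Y$ has a partition $Y_1,\dots,Y_a$
with $|X_i|\approx_T|Y_i|$ for all $i$.
\end{lemma}
\begin{proof}
If $|X|=|Y|$, copy the partition. Otherwise both sets have at least
$aT$ elements, so some part, say $X_a$, has at least $T$. Give $Y_i$
exactly $\min(T,|X_i|)$ elements for $i<a$, and give the rest to $Y_a$.
\end{proof}

\begin{definition}
The \emph{$T$-profile} of a shape records whether the shape is finite
and, for each $m\in M$, the minimum of $T$ and the number of leaves $l$
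with $\mu(l)=m$.
\end{definition}

\begin{lemma}\label{lem:profile}
There is a computable bound $b(T,H)$, elementary in $T$, $H$ and the
length of a description of $\Sigma$ and $\mu$, with the following
property. If $Z$ is the set of all shapes with a given $T$-profile,
then $Z$ contains $\min(H,|Z|)$ distinct shapes of size at most
$b(T,H)$.
\end{lemma}
\begin{proof}
Code a shape by the sets of positions that carry each symbol. The
following properties have MSOL definitions of bounded block depth and
polynomial length: being the code of a shape; being finite, that is,
having no infinite path; and having at least $c\le T$ leaves of
variance $m$. For the last one, quantify over the sets $\mu^{-1}(m')$
and over $c$ distinct positions. Hence, for $H'\le H$, a formula of
bounded block depth and polynomial length says that its free variables
code $H'$ distinct members of $Z$. Apply Fact~\ref{fact:rabin} with
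$H'=\min(H,|Z|)$.
\end{proof}

\section{Elimination of Quantifiers over Shapes}\label{sec:elim}

In this section $\C$ is an arbitrary base structure, and we work in
$\Pinf(\C)$ with the basic language. The next example shows the idea.

\begin{example}
Let $g$ be binary and covariant, let $q$ be any shape, and let $s$ be
the solution of $s=g(q,s)$. A tree of shape $s$ is an infinite sequence
of trees of shape $q$. Equivalently, it is a family of streams over
$C$, one for each leaf of $q$. The operation $(y,x)\mapsto g(y,x)$
shifts each stream and never mixes two of them. A formula that does not
look inside $q$ therefore sees a direct product of stream structures.
It can count the factors only up to a threshold, so we may replace $q$
by a small regular shape with the same profile. The replacement must
not create any new equalities between shapes.
\end{example}

We assume that atoms have the form $x=f(\bar y)$, $r(\bar y)$ or
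$\fin(x)$, where all arguments are variables. Fix $n\ge1$. A formula has
\emph{level} $i$ if its free variables are among $x_1,\dots,x_i$ and
each quantifier nested inside $d$ others binds $x_{i+d+1}$, with
$i+d+1\le n$. Any formula of length $\ell$ can be put in this form with
$n=O(\ell)$. In complexity bounds, $\ell$ also bounds the length of the
descriptions of $\Sigma$, $L$ and $\mu$.

\subsection{Shape Programs and Bounded Types}

\begin{definition}
A \emph{shape program} has input variables, a finite sequence of steps
that introduce new variables, and one variable designated as the
output. There are two kinds of steps.
\begin{enumerate}
\item A \emph{selection} $z:=z'.(f,i)$, where $z'$ is an earlier
  variable. The value of $z$ is the $i$-th child of $z'$ if $z'$ has
  root $f$, and is $z'$ otherwise.
\item A \emph{system} $z_1=f_1(\bar y_1),\dots,z_p=f_p(\bar y_p)$, where
  $f_i\in\Sigma\cup\{\bullet\}$ and each argument is an earlier variable
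  or one of $z_1,\dots,z_p$. The values are the unique solution.
\end{enumerate}
The \emph{size} of a program is the number of its non-input variables.
We identify programs that differ only in the names of variables.
\end{definition}

We write $\pi(\bar s)$ for the output of $\pi$ on the shapes $\bar s$.
If the inputs are regular, then the output is regular and computable.

We now choose a finite set $\Pi_j$ of programs for each level $j$. Let
$a_n$ be the number of sets of atoms in $x_1,\dots,x_n$, and let
$T_n=1$. For $j=n,n-1,\dots,1$ define, in this order,
\begin{equation}\label{eq:par}
\begin{aligned}
 T_{j-1}&=a_jT_j,\\
 \nu_j&=(1+|\Delta|)\bigl(j+(B_{j+1}+\dots+B_n)\,|\Pi_{j+1}|\cdots|\Pi_n|\bigr),\\
 B_j&=\nu_j\,\bigl(2+b(T_{j-1},\nu_j^2)\bigr),\\
 \Pi_j&=\text{the set of programs with $j-1$ inputs and size at most $B_j$},\\
 a_{j-1}&=2^{|\Pi_j|\,a_j}.
\end{aligned}
\end{equation}
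Nothing here depends on $\C$. The numbers at each stage are elementary
in $\ell$ and the numbers of earlier stages. Since there are $O(\ell)$
stages, all of them are at most $\exp_{O(\ell)}(\ell)$.

\begin{definition}\label{def:type}
The \emph{type} $\tp_n(t_1,\dots,t_n)$ is the set of atoms that hold of
$t_1,\dots,t_n$. For $i<n$ and $\bar t=(t_1,\dots,t_i)$, let
\[
 \tp_i(\bar t)=\bigl\{\,(\pi,\tp_{i+1}(\bar t,t)) \bigm|
   \pi\in\Pi_{i+1},\ \sh(t)=\pi(\sh(\bar t))\,\bigr\}.
\]
\end{definition}

The values of $\tp_i$ lie in a fixed set of $a_i$ elements. Our goal is
Proposition~\ref{prop:witness}, which says that every type at level $j$
is realized at a shape computed by a program in $\Pi_j$.

\subsection{Moving Shapes}\label{sec:move}

Fix $j$ with $1\le j\le n$ and arbitrary shapes $s_1,\dots,s_j$. A
\emph{continuation} is a sequence $s_1,\dots,s_i$, with $j\le i\le n$,
such that for every $p$ with $j<p\le i$ we have
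$s_p=\pi_p(s_1,\dots,s_{p-1})$ for some $\pi_p\in\Pi_p$.

Let $N$ consist of $s_1,\dots,s_j$ and the values of all variables of
all programs of $\Pi_{i+1}$, run on all continuations of length $i<n$.
Let $N^+$ consist of the members of $N$ and their children. By
\eqref{eq:par}, $|N^+|\le\nu_j$. Call $F=N^+\setminus N$ the
\emph{frontier}.

We make $N^+$ a graph. If $u=f(u_1,\dots,u_k)$ belongs to $N$, there is
an edge labelled $(f,i)$ from $u$ to each $u_i$. Frontier nodes have no
outgoing edges. A node is \emph{covered} if it is reachable from one of
$s_1,\dots,s_{j-1}$, possibly by the empty path.

\begin{definition}
A \emph{morphism} is a map $h$ from $N^+$ to shapes such that
\[
  h(u)=f(h(u_1),\dots,h(u_k))\qquad\text{whenever }u=f(u_1,\dots,u_k)\in N.
\]
This includes $h(\bullet)=\bullet$ if $\bullet\in N$. A morphism is
\emph{faithful} if it is injective and $h(q)$ has the same
$T_{j-1}$-profile as $q$ for every $q\in F$.
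\end{definition}

By unique solvability, every map from $F$ to shapes extends to exactly
one morphism. The identity is a faithful morphism.

\begin{lemma}\label{lem:commute}
Let $h$ be a morphism, $\bar s$ a continuation of length $i<n$, and
$\pi\in\Pi_{i+1}$. Then $\pi(h(\bar s))=h(\pi(\bar s))$.
\end{lemma}
\begin{proof}
All values in the run on $\bar s$ lie in $N$. We show, one step at a
time, that the values in the run on $h(\bar s)$ are their images under
$h$. For a selection, this holds because $u\in N$ and $h(u)$ have the
same root, and $h$ maps the children of $u$ to those of $h(u)$. For a
system, the images of the old values satisfy the equations, so they are
the unique solution.
\end{proof}

\begin{lemma}[Moving Shapes]\label{lem:move}
There is a faithful morphism $h$ that fixes every covered node and
satisfies $h(s_j)=\pi(s_1,\dots,s_{j-1})$ for some $\pi\in\Pi_j$.
\end{lemma}
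\begin{proof}
Let $H=\nu_j^2$ and $b=b(T_{j-1},H)$. Call $q\in F$ \emph{free} if it is
not covered and at least $H$ shapes have its $T_{j-1}$-profile. For each
free $q$, Lemma~\ref{lem:profile} gives $H$ shapes of size at most $b$
with this profile. Choose $h(q)$ among them uniformly and independently
at random. Put $h(q)=q$ for the other frontier nodes. If $q$ is neither
covered nor free, Lemma~\ref{lem:profile} shows that $q$ itself has size
at most $b$. So $h(q)$ has size at most $b$ for every uncovered
$q\in F$. Extend $h$ to a morphism.

For $u\in N^+$, let $\widetilde u$ be the unfolding of the graph from
$u$, with a variable $X_q$ at each free node $q$ and the shape $q$ at
each other frontier node $q$. Substituting $h(q)$ for every $X_q$ in
$\widetilde u$ gives $h(u)$. Substituting $q$ gives $u$. If $u$ is
covered then $\widetilde u$ has no variables, so $h(u)=u$.

Let $u\ne v$. Then $\widetilde u\ne\widetilde v$. Take a shortest
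position at which their labels differ. If neither label is a variable,
then $h(u)\ne h(v)$. Otherwise one label is some $X_q$, and the other
tree has a subtree $e\ne X_q$ at this position. The equality
$h(u)=h(v)$ then requires the chosen values to satisfy $X_q=e$. Once the
other variables are fixed, this equation has exactly one solution for
$X_q$, whether $e$ is another variable or begins with a constructor.
Thus $h(u)=h(v)$ has probability at most $1/H$. There are fewer than
$H$ pairs $u\ne v$, so some choice makes $h$ injective.

It remains to compute $h(s_j)$. At most $\nu_j$ selections compute all
covered nodes from $s_1,\dots,s_{j-1}$. After these we use a single
system. It has one equation for each $u\in N$, and one for each subtree
of $h(q)$ for each uncovered $q\in F$. The program has size at most
$\nu_j(2+b)=B_j$.
\end{proof}

\subsection{Product Decomposition}

We keep the notation of Section~\ref{sec:move}. An \emph{end} is a node
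of $N^+$ without outgoing edges, that is, a frontier node or $\bullet$.
For $u\in N$ and an end $q$, let $W(u,q)\subseteq\Delta^*$ be the set of
labels of paths from $u$ to $q$.

Let $h$ be a morphism. The path to a leaf of $h(u)$ follows the graph
until it meets an end. Hence every leaf of $h(u)$ has a unique
factorization
\begin{equation}\label{eq:factor}
  w\,l,\qquad q\text{ an end},\quad w\in W(u,q),\quad l\in\leaves(h(q)),
\end{equation}
and every such word is a leaf of $h(u)$. Call the pairs $(q,l)$ the
\emph{indices} of $h$. The \emph{component} of a tree $t$ of shape $h(u)$
at the index $(q,l)$ is the function $w\mapsto t[wl]$ on $W(u,q)$. By
\eqref{eq:factor}, a tree of shape $h(u)$ amounts to an arbitrary choice
of one component at each index.

Assign members of $N$ to the variables as \emph{sorts}. We call the
following atoms \emph{well-sorted}:
\begin{itemize}
\item $x=f(y_1,\dots,y_k)$, if the sorts satisfy $u=f(u_1,\dots,u_k)$;
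\item $r(y_1,\dots,y_p)$, if all the $y_i$ have the same sort $u$;
\item $\fin(x)$, if the sort of $x$ is a finite shape.
\end{itemize}

\begin{definition}
For an end $q$ and $m\in M$, the many-sorted structure $\A_{q,m}$ has
$C^{W(u,q)}$ as its sort $u$, for each $u\in N$. This is a singleton if
$W(u,q)$ is empty. Atoms that are not well-sorted are false. For
well-sorted atoms:
\begin{itemize}
\item $x=f(y_1,\dots,y_k)$ holds iff $x((f,i)w)=y_i(w)$ for all $i$ and
  all $w\in W(u_i,q)$;
\item $r(y_1,\dots,y_p)$ holds iff
  $(y_1(w),\dots,y_p(w))\in r_{\mu(w)m}$ for all $w\in W(u,q)$;
\item $\fin(x)$ holds.
\end{itemize}
\end{definition}

We regard a component at $(q,l)$ as an element of $\A_{q,\mu(l)}$. The
structures $\A_{q,m}$ do not depend on $h$.

\begin{lemma}\label{lem:atoms}
Let $h$ be faithful, and give each variable of sort $u$ a tree of shape
$h(u)$ as its value. An atom holds in $\Pinf(\C)$ iff it is well-sorted
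and holds of the components at every index of $h$.
\end{lemma}
\begin{proof}
We first show that a true atom is well-sorted. For $r$ this is the
injectivity of $h$. Suppose that $h(u)=f(h(u_1),\dots,h(u_k))$. Since
$u\in N$, we have $u=f(u'_1,\dots,u'_k)$ with $u'_i\in N^+$ and
$h(u'_i)=h(u_i)$. Injectivity gives $u'_i=u_i$. Finally, $h(u)$ is finite
iff no cycle is reachable from $u$ and $h(q)$ is finite for every
frontier node $q$ reachable from $u$. Profiles record finiteness, so
$h(u)$ is finite iff $u$ is.

For well-sorted atoms the claim follows from \eqref{eq:factor} and
$\mu(wl)=\mu(w)\mu(l)$.
\end{proof}

Consider a tuple in $\A_{q,m}$ whose sorts form a continuation. Define
its type as in Definition~\ref{def:type}, reading ``sort'' for
``shape''. This makes sense because the programs produce only members
of $N$. Given a tuple of trees, the \emph{type of an index} is the type
of the tuple of components at that index.

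\begin{lemma}[Products]\label{lem:product}
Let $h$ be faithful and let $\bar s$ be a continuation of length $i$.
Let $\bar t$ have shapes $\bar s$ and let $\bar t'$ have shapes
$h(\bar s)$. Decompose $\bar t$ using the identity and $\bar t'$ using
$h$, and let $I_\tau$ and $I'_\tau$ be their sets of indices of type
$\tau$. If $|I_\tau|\approx_{T_i}|I'_\tau|$ for all $\tau$, then
$\tp_i(\bar t)=\tp_i(\bar t')$.
\end{lemma}
\begin{proof}
We use downward induction on $i$. For $i=n$, the same types occur on
both sides, and Lemma~\ref{lem:atoms} applies.

Let $i<n$ and $\pi\in\Pi_{i+1}$, and put $s=\pi(\bar s)$. By
Lemma~\ref{lem:commute}, $\pi(h(\bar s))=h(s)$. Let $t$ have shape $s$.
Partition each $I_\tau$ according to the type $\sigma$ of the index with
respect to $(\bar t,t)$. There are at most $a_{i+1}$ parts, and
$(\pi,\sigma)\in\tau$ for each nonempty part. Since
$T_i=a_{i+1}T_{i+1}$, Lemma~\ref{lem:split} gives a partition of
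$I'_\tau$ with corresponding sizes up to $T_{i+1}$.

At an index in the part $\sigma$ of $I'_\tau$ we have
$(\pi,\sigma)\in\tau$. So we can choose an element of sort $s$ that
extends the components of $\bar t'$ to a tuple of type $\sigma$. The
chosen elements are the components of a tree $t'$ of shape $h(s)$.
Summing over $\tau$ shows that the induction hypothesis applies, so
$\tp_{i+1}(\bar t,t)=\tp_{i+1}(\bar t',t')$. This proves
$\tp_i(\bar t)\subseteq\tp_i(\bar t')$. The other inclusion is
symmetric.
\end{proof}

\subsection{Conversion to Fixed-Shape Formulas}

\begin{proposition}[Bounded Witnesses]\label{prop:witness}
Let $1\le j\le n$ and $\bar t=(t_1,\dots,t_{j-1})$. For every tree $t$
there are $\pi\in\Pi_j$ and a tree $t'$ of shape $\pi(\sh(\bar t))$ such
that $\tp_j(\bar t,t')=\tp_j(\bar t,t)$.
\end{proposition}
\begin{proof}
Let $s_1,\dots,s_j$ be the shapes of $(\bar t,t)$, and take $h$ and $\pi$
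from Lemma~\ref{lem:move}. Then $h$ fixes the shapes of $\bar t$. We
define a tree $t'$ of shape $h(s_j)$ by giving its components.

If $q$ is an end with $h(q)=q$, let $t'$ have the same component as $t$
at each index $(q,l)$. These indices have the same type for
$(\bar t,t')$ as for $(\bar t,t)$.

If $h(q)\ne q$, then $q$ is an uncovered frontier node. Thus
$W(s_i,q)$ is empty for $i<j$, and the components of $\bar t$ at indices
$(q,l)$ lie in singleton sorts. For $m\in M$, let $X$ and $Y$ be the sets
of leaves of variance $m$ in $q$ and in $h(q)$. Since $h$ is faithful,
$|X|\approx_{a_jT_j}|Y|$. Partition $X$ by the type of $(q,l)$ with
respect to $(\bar t,t)$, and partition $Y$ correspondingly by
Lemma~\ref{lem:split}. For $l'\in Y$, pick $l$ in the corresponding part
of $X$, and use the component of $t$ at $(q,l)$ as the component of $t'$
at $(q,l')$. Both lie in $\A_{q,m}$, so the two indices have the same
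type.

Summing over $q$ and $m$, the numbers of indices of each type agree up
to $T_j$. Lemma~\ref{lem:product} completes the proof.
\end{proof}

A \emph{fixed-shape formula} is one in which each quantifier ranges
over the trees of one explicitly given regular shape.

\begin{theorem}[Shape Elimination]\label{thm:elim}
\leavevmode
\begin{enumerate}
\item[a)] Given a basic formula $\psi(\bar x)$ and regular shapes
  $\bar s$, one can compute a fixed-shape formula that, for every $\C$,
  is equivalent to $\psi$ in $\Pinf(\C)$ on tuples of shapes $\bar s$.
\item[b)] For a sentence of length $\ell$, the computation takes time
  $\exp_{O(\ell)}(\ell)$, and the result has quantifier depth $O(\ell)$.
\item[c)] If $\bar t$ has regular shapes and $\exists y.\,\psi(\bar t,y)$
  holds in $\Pinf(\C)$, then some witness $y$ has a regular shape.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\forall$ as $\neg\exists\neg$. For a formula $\psi$ of level $i$,
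obtain $\psi^*$ by replacing each quantifier $\exists x_j$ with the
disjunction, over $\pi\in\Pi_j$, of quantifiers restricted to the shape
$\pi(\sh(x_1),\dots,\sh(x_{j-1}))$.

The truth of $\psi^*(\bar t)$ depends only on $\tp_i(\bar t)$. For atoms
this holds because a type at level $i<n$ is nonempty, and any of its
members determines the atoms true of $\bar t$. For compound formulas it
follows by induction from Definition~\ref{def:type}.

We show by induction that $\psi$ and $\psi^*$ are equivalent on all
tuples. The only nontrivial case is that $\exists x_j.\,\chi$ implies its
restricted form. If $\chi(\bar t,t)$ holds, then so does
$\chi^*(\bar t,t)$. Proposition~\ref{prop:witness} gives $t'$ of a
permitted shape with the same type, and so $\chi^*(\bar t,t')$ holds.
This also proves c).

When the shapes of the free variables are regular and known, we can run
the programs in $\psi^*$ from the outside in. This gives a fixed-shape
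formula and proves a). Each program adds at most $B_j$ nodes to the
graph of shapes, so b) follows from the bounds on \eqref{eq:par}.
\end{proof}

\section{Finitely Many Primitive Types}\label{sec:finite}

We now let $C$ be finite and decide fixed-shape formulas. The next
lemma uses the reversal of paths from \cite[Section 7]{KR}.

\begin{lemma}\label{lem:msol}
Let $C$ be finite. A fixed-shape formula whose free variables have
given regular shapes translates into an equivalent MSOL formula over
$\Delta^*$ with left successors. The translation takes polynomial time,
and the block depth of the result exceeds the original quantifier depth
by at most a constant.
\end{lemma}
\begin{proof}
Let $U$ be the finite set of all subtrees of the shapes mentioned. By
induction on the length of words, the sets $Y_u=\leaves(u)$ for $u\in U$
and $V_m=\mu^{-1}(m)$ for $m\in M$ are the only ones that satisfy
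\begin{align*}
 \varepsilon\in Y_u&\iff u=\bullet, &
 (f,i)w\in Y_u&\iff u=f(u_1,\dots,u_k)\text{ and }w\in Y_{u_i},\\
 \varepsilon\in V_m&\iff m=1, &
 \delta w\in V_m&\iff w\in V_{m'}\text{ for some $m'$ with }\mu(\delta)m'=m.
\end{align*}
Introduce them by one initial block of quantifiers. Represent a
variable $x$ of shape $s$ by a partition $(X^x_c)_{c\in C}$ of $Y_s$.

We can compute whether an atom is well-sorted. If it is not, replace it
by false. A well-sorted $\fin(x)$ is true. A well-sorted
$x=f(y_1,\dots,y_k)$ becomes
\[
  \bigwedge_{i,c}\ \forall w.\ \bigl((f,i)w\in X^x_c\leftrightarrow w\in X^{y_i}_c\bigr).
\]
A well-sorted $r(y_1,\dots,y_p)$ at shape $s$ becomes
\[
  \bigwedge_m\ \forall w\in Y_s\cap V_m.\ \bigvee_{\bar c\in r_m}\ \bigwedge_i\ w\in X^{y_i}_{c_i}.
  \qedhere
\]
\end{proof}

The following is the central result of the paper.

\begin{theorem}[Decidability for Recursive Types]\label{thm:main}
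Let $\C$ be a finite base structure, and let $\Sigma$ and $\mu$ be
arbitrary.
\begin{enumerate}
\item[a)] In the extended language, $\Preg(\C)$ is an elementary
  substructure of $\Pinf(\C)$, and their common theory is decidable.
\item[b)] Basic sentences of length $\ell$ can be decided in time
  $\exp_{O(\ell)}(1)$. This remains true if $\Sigma$, $\mu$ and $\C$ are
  part of the input.
\item[c)] If some constructor has arity at least two, there is
  $\epsilon>0$ such that the basic theory cannot be decided in time
  $\exp_{\lfloor\epsilon\ell\rfloor}(1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:ext} it suffices to treat the basic language.
Theorem~\ref{thm:elim} and Lemma~\ref{lem:msol} turn a sentence into an
MSOL sentence of length $\exp_{O(\ell)}(\ell)$ and block depth $O(\ell)$.
Fact~\ref{fact:rabin} decides it with $O(\ell)$ further exponentials.
This proves decidability for $\Pinf(\C)$, with the bound in b).

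To show that $\Preg(\C)$ is elementary, we use the Tarski--Vaught test.
Let $\bar t$ be regular, and let $\exists y.\,\psi(\bar t,y)$ hold in
$\Pinf(\C)$. By Theorem~\ref{thm:elim}, there is a witness of some
regular shape $s$, and on these shapes $\psi$ is equivalent to a
fixed-shape formula. A tree $x$ of regular shape is regular iff each set
$X^x_c$ is a regular language. The parameters are therefore definable in
MSOL, and by Lemma~\ref{lem:msol} so is the set of witnesses of shape
$s$. By Fact~\ref{fact:rabin}, this set contains a regular tree.

Part c) follows from a known lower bound: the theory of any injective
binary operation on an infinite set requires time
$\exp_{\lfloor\epsilon\ell\rfloor}(1)$ infinitely often, for some
$\epsilon>0$ (\cite[Chapter 8]{FR}; see also \cite{CH,Vor}). Let $g$ have
arity at least two, and let $\Omega$ be the definable tree that solves
$\Omega=g(\Omega,\dots,\Omega)$. Then
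$(x,y)\mapsto g(x,y,\Omega,\dots,\Omega)$ is such an operation.
\end{proof}

\begin{corollary}
For every finite poset of primitive types and every finite set of
constructors with covariant, contravariant or invariant arguments, the
first-order theory of structural subtyping of recursive types is
decidable.
\end{corollary}

\section{Infinitely Many Primitive Types}

Theorem~\ref{thm:elim} holds for every base structure. We first use it
to obtain further decidable theories. We then show that the finiteness
assumption in Theorem~\ref{thm:main} is necessary.

\subsection{Decidable Cases}\label{sec:decinf}

Part a) of the next theorem contains the main decidability theorem of
\cite{KR} and proves the conjecture of \cite[Section 6.5]{KR}.
Lemma~\ref{lem:profile} takes the place of the problem on integer
vectors posed there.

\begin{theorem}[Arbitrary Variance]\label{thm:fin}
Let $\C$ have a decidable theory, and let $\mu$ be any variance.
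\begin{enumerate}
\item[a)] The extended theory of $\Pfin(\C)$ is decidable.
\item[b)] If all constructors are unary, then $\Pinf(\C)$ and $\Preg(\C)$
  have the same extended theory, and it is decidable.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:ext}, consider a basic sentence. A fixed-shape
sentence whose shapes have finitely many leaves is effectively a
sentence about $\C$, with one variable for each leaf of each quantified
tree.

For a), relativize all quantifiers to $\fin$ and apply
Theorem~\ref{thm:elim}. An existential quantifier over an infinite shape
now yields false, so only finite shapes remain. For b), every shape has
at most one leaf. Moreover, every tree of regular shape is regular, so
Theorem~\ref{thm:elim}c) verifies the Tarski--Vaught test.
\end{proof}

In the basic language, some infinite base structures remain decidable
for all signatures. An example is the lattice of all subsets of
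$\mathbb N$.

\begin{proposition}\label{prop:power}
Let $\C=\D^I$ be a direct power of a finite base structure $\D$, with
$I$ nonempty. Then $\Pinf(\C)$ and $\Preg(\C)$ have the same basic
theory, and it is decidable.
\end{proposition}
\begin{proof}
A tree $t$ over $\C$ is a family $(t_i)_{i\in I}$ of trees over $\D$ of
one shape. Well-sorted atoms are evaluated coordinatewise. By the
Feferman--Vaught theorem \cite{Mos,FV}, a fixed-shape formula over $\C$
is effectively equivalent to a Boolean combination of statements ``at
least $k$ coordinates satisfy $\theta$'', where $\theta$ ranges over a
finite set $\Theta$ of fixed-shape formulas over $\D$. With
Theorem~\ref{thm:elim}, Lemma~\ref{lem:msol} and Fact~\ref{fact:rabin},
this decides the theory of $\Pinf(\C)$.

A tree over $\C$ is regular iff it has finitely many distinct
coordinates and each is regular. For the Tarski--Vaught test, take
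regular parameters $\bar t$ and a witness $y$ of regular shape. As in the
proof of Theorem~\ref{thm:main}, each $y_i$ can be replaced by a regular
tree of the same shape that satisfies the same formulas of $\Theta$ over
$\bar t_i$. Let the replacement depend only on $\bar t_i$ and on this set
of formulas. The result is a regular witness.
\end{proof}

\subsection{Cardinality Constraints}\label{sec:card}

A \emph{graph} is a nonempty set with a symmetric irreflexive relation.

\begin{fact}[Lavrov \cite{Lav}; see \cite{ELTT}]\label{fact:lavrov}
No decidable set of sentences contains every sentence true in all
graphs and contains only sentences true in all finite graphs.
\end{fact}

Consequently, a structure has an undecidable theory if two fixed
formulas with parameters, one for vertices and one for edges, define a
copy of every finite graph in it. Indeed, apply the fact to the set of
sentences that hold in all graphs defined by these formulas.

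Let $g$ have arity at least two, and let $\Omega=g(\Omega,\dots,\Omega)$.
This tree has no leaves. Let $g_i(x)$ be $g$ applied to $x$ in position
$i$ and to $\Omega$ elsewhere, and put
\[
  \cons(x,y)=g\bigl(g_1(x),g_2(y),\Omega,\dots,\Omega\bigr).
\]
A \emph{stream} is a tree $x=\cons(x_0,\cons(x_1,\dots))$ with all
$x_n\in C$. It is regular iff the sequence $(x_n)$ is ultimately
periodic. For $a\in C$, the constant stream $\hat a$ is definable from
$a$ as the solution of $x=\cons(a,x)$. The set $C$ is definable as the
set of trees that are not values of any constructor.

Let $(V,E)$ be a finite graph with $V\subseteq C$, and let
$c\in C\setminus V$. The \emph{code} of the graph is a triple of regular
streams $x,y,z$. The stream $z$ lists $V$, the pairs $(x_n,y_n)$ list the
ordered pairs in $E$, and all remaining entries are $c$.

\begin{theorem}[Exact Range of Decidability]\label{thm:range}
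The extended theory of $\Pinf(\C)$ is decidable if and only if either
\begin{enumerate}
\item $C$ is finite, or
\item all constructors are unary and $\C$ has a decidable theory.
\end{enumerate}
The same holds for $\Preg(\C)$.
\end{theorem}
\begin{proof}
The conditions suffice by Theorems~\ref{thm:main} and~\ref{thm:fin}.

Suppose that all constructors are unary. Each $r_m$ is definable by
applying to the arguments of $r$ a word of constructors of variance $m$.
So if the theory of the trees is decidable, then so is that of $\C$.

Suppose that $C$ is infinite and some constructor has arity at least
two. Every finite graph then has a code $x,y,z$. Its vertices are the
$a\in C$ such that $a\ne c$ and $|z=\hat a|\ge1$. Two vertices $a,b$ are
adjacent iff $|x=\hat a\wedge y=\hat b|\ge1$. By Fact~\ref{fact:lavrov},
both theories are undecidable.
\end{proof}

\subsection{Subtyping Alone}\label{sec:pure}

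We now let $C$ be a poset, let every constructor argument be covariant
or contravariant, and use only $\le$ and the constructors.
Proposition~\ref{prop:power} shows that undecidability requires some
assumption on $C$. We assume that $C$ \emph{omits} a finite Boolean
lattice $2^k$, meaning that there is no order embedding of $2^k$ into
$C$. Every poset of finite height, finite width or finite order
dimension has this property.

We write $\up u$ and $\down u$ for the elements above and below $u$,
including $u$. The following notions are first-order definable in a
poset with a greatest element $\top$.

\begin{definition}
Elements $u_1,\dots,u_p$ are \emph{independent} if the meet
$v_1\wedge\dots\wedge v_p$ exists for all $v_i\ge u_i$ and defines an
order isomorphism
\[
  \up u_1\times\dots\times\up u_p\ \longrightarrow\ \up(u_1\wedge\dots\wedge u_p).
\]
An element $u$ is a \emph{factor} of $x$ if $x=u\wedge v$ for some $v$
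with $u,v$ independent. An element $u\ne\top$ is \emph{irreducible} if
$u=v\wedge v'$ with $v,v'$ independent implies $v=\top$ or $v'=\top$.
\end{definition}

Entries equal to $\top$ do not affect independence, and a single
element is independent. The factors of an irreducible $u$ are $u$ and
$\top$. If $p$ elements other than $\top$ are independent, then the
meets of their subsets form a copy of $2^p$.

\begin{lemma}\label{lem:ramsey}
Suppose that $C$ omits $2^k$ and that the sizes of the sets $\down c$
have no finite bound. Then there is $p\ge2$ with the following
property. There are arbitrarily large finite sets $A$, each consisting
of irreducible elements of some poset $\down c$, such that all subsets
of $A$ of size less than $p$ are independent in $\down c$ and no subset
of size $p$ is.
\end{lemma}
\begin{proof}
Write $a<c$ as the meet of an independent family of elements of
$\down c\setminus\{c\}$ with as many members as possible. There are
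fewer than $k$ members. Each is irreducible, since splitting a member
into two independent elements would give a larger independent family.
So if $\down c$ has only $e$ irreducible elements, it has at most
$(e+1)^k$ elements. The number of irreducible elements is therefore
unbounded as $c$ varies.

By Ramsey's theorem, there are arbitrarily large sets $A$ of irreducible
elements in which the independence of a subset of size at most $k$
depends only on its size. Singletons are independent and subsets of
size $k$ are not. Let $p$ be the least size that is not independent.
Some value of $p$ occurs for arbitrarily large $A$.
\end{proof}

Fix $c\in C$, and let $Q$ be the poset of trees below $\hat c$ in
$\Pinf(\C)$ or in $\Preg(\C)$. Both arguments of $\cons$ are covariant,
since their variances are squares. Hence $Q$ consists of all streams
over $\down c$, or of the ultimately periodic ones, ordered
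coordinatewise. For $a<c$, let $\langle n,a\rangle$ be the stream with
$a$ at position $n$ and $c$ elsewhere.

\begin{lemma}\label{lem:streams}
\leavevmode
\begin{enumerate}
\item[a)] Streams are independent in $Q$ iff at every position their
  entries are independent in $\down c$.
\item[b)] If every entry of $x\in Q$ is irreducible or equal to $c$, then
  the irreducible factors of $x$ are the streams $\langle n,x_n\rangle$
  with $x_n\ne c$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $Q$ is closed under changing one entry. Thus a meet in $Q$ is a
meet at each position, since otherwise changing one entry would give a
lower bound that is not below it.

Suppose that $u_1,\dots,u_p$ are independent in $Q$. Restrict the
isomorphism to tuples that agree with $u_1,\dots,u_p$ outside position
$n$. This shows that the meets at position $n$ exist and define an order
embedding. To see that it is onto, apply surjectivity in $Q$ to
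$u_1\wedge\dots\wedge u_p$ with its $n$-th entry raised. Conversely,
isomorphisms at all positions combine into an isomorphism of streams.
This isomorphism and its inverse preserve ultimate periodicity when the
$u_i$ are ultimately periodic, because at each position they depend only
on the entries at that position. This proves a).

By a), a stream with two entries different from $c$ is reducible: split
off one of these entries. Also by a), $\langle n,a\rangle$ is irreducible
iff $a$ is, and it is a factor of $x$ iff $a$ is a factor of $x_n$. This
proves b).
\end{proof}

\begin{theorem}[Undecidability for Infinite Posets]\label{thm:pure}
Let some constructor have arity at least two. Let $C$ be a poset that
omits a finite Boolean lattice and in which the sizes of the sets
$\down c$, or of the sets $\up c$, have no finite bound. Then the
theories of $\Pinf(\C)$ and $\Preg(\C)$ in the language of $\le$ and the
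constructors are undecidable.
\end{theorem}
\begin{proof}
By duality, assume that the sets $\down c$ are unbounded. Fix $p$ as in
Lemma~\ref{lem:ramsey}. Given a finite graph $(V,E)$, choose $c$ and $A$
so that $A$ contains $V$ and $p-2$ further elements $e_3,\dots,e_p$. The
parameters are $c$, the $e_i$, and the code $x,y,z$ of the graph.

By Lemma~\ref{lem:streams}b), $V$ is the set of irreducible
$a\in\down c$ such that $z$ and $\hat a$ have a common irreducible factor
in $Q$.

For distinct $a,b\in V$, consider the statement that there are
irreducible $u_1,\dots,u_p\in Q$ such that
\begin{itemize}
\item $u_1$ is a factor of $x$ and of $\hat a$;
\item $u_2$ is a factor of $y$ and of $\hat b$;
\item $u_i$ is a factor of $\hat e_i$ for $3\le i\le p$;
\item $u_1,\dots,u_p$ are not independent.
\end{itemize}
The first three conditions say that $u_1=\langle n_1,a\rangle$ with
$x_{n_1}=a$, that $u_2=\langle n_2,b\rangle$ with $y_{n_2}=b$, and that
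$u_i=\langle n_i,e_i\rangle$ for $i\ge3$. The elements
$a,b,e_3,\dots,e_p$ are $p$ distinct members of $A$. By
Lemma~\ref{lem:streams}a) and the choice of $A$, the last condition
holds iff $n_1=\dots=n_p$. The statement is therefore true iff
$(x_n,y_n)=(a,b)$ for some $n$, that is, iff $(a,b)\in E$.

These formulas do not depend on the graph, so Fact~\ref{fact:lavrov}
applies.
\end{proof}

Call a poset \emph{directed} if any two elements have an upper bound, or
any two have a lower bound. An infinite directed poset satisfies the
unboundedness assumption of Theorem~\ref{thm:pure}. Together with
Theorem~\ref{thm:main}, this gives the following.

\begin{corollary}\label{cor:directed}
Let $C$ be a directed poset that omits a finite Boolean lattice, and
let some constructor have arity at least two. The first-order theory of
structural subtyping of recursive types over $C$ is decidable if and
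only if $C$ is finite.
\end{corollary}

For instance, $(\mathbb N,\le)$ and the infinite flat lattice have
decidable theories. Non-recursive types over them are decidable by
\cite{KR}, whereas recursive types over them are not.

\section{Conclusion}

We have shown that structural subtyping of recursive types over
finitely many primitive types is decidable, and that its complexity is
a tower of linear height when some constructor is not unary. Kuncak and
Rinard expected that any such proof would have to involve automata on
infinite trees. Our proof uses them in two places: to find small shapes
with a given profile, and to decide the final fixed-shape sentence. The
step between the two needs only unique solutions of equations and
counting in direct products.

For infinitely many primitive types, Theorem~\ref{thm:range} gives a
complete answer in the logic with cardinality constraints. With
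subtyping alone, Corollary~\ref{cor:directed} gives the answer for
directed posets that omit a finite Boolean lattice, and
Proposition~\ref{prop:power} shows that this last assumption cannot be
dropped. We have not classified the remaining infinite posets in that
language. For the structure of all trees, Theorem~\ref{thm:elim} reduces
the question to fixed-shape sentences.

\end{document}
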